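\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\newtheorem{ithm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Hilbert modular cusps, the $J$-homomorphism and Leopoldt's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cross-section of a cusp of a Hilbert modular variety is a framed manifold. We determine which elements of the image of the $J$-homomorphism are represented by such manifolds. The proof rests on congruences between framed bordism classes of torus bundles, which also give a reformulation of Leopoldt's conjecture in stable homotopy theory.
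\end{abstract}

\tableofcontents

\section{Introduction}

Fix a totally real field $F$ of degree $n\ge 2$. Following Hirzebruch \cite{hirzebruch}, a {\it cusp} of $F$ is a pair $(M,V)$, where $M\subset F$ is a lattice of rank $n$ and $V$ is a group of totally positive units of rank $n-1$ with $VM=M$. The group $M\rtimes V$ acts on a product of $n$ upper half planes, and the cross-section of the cusp is the closed manifold
\[
X(M,V)=(M\rtimes V)\backslash\{(z_1,\ldots,z_n)\mid \Image z_1\cdots \Image z_n=1\}.
\]
It is the quotient of a solvable Lie group by a lattice, and the invariant vector fields provide it with a framing. Hirzebruch conjectured that the signature defect of this framed manifold is a value of Shimizu's $L$-function. This was proved by Atiyah--Donnelly--Singer and by M\"uller \cite{ads, mueller}.

By the Pontryagin--Thom construction the framing also defines a class
\[
[X(M,V)]\in\pi_{2n-1}
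\]
in the stable homotopy groups of spheres, and one may ask which elements arise in this way. We answer this question for the image of $J\colon\pi_{2n-1}(SO)\to\pi_{2n-1}$. Let $J_\bC\colon\pi_{2n-1}(U)\to\pi_{2n-1}$ denote the complex $J$-homomorphism. Our main result (see \S\ref{s:order}) is:

\begin{ithm}\label{thm1}
Let $n\ge2$. An element of $\Image J\subseteq\pi_{2n-1}$ is the class of a cusp of a totally real field of degree $n$ if and only if it lies in $\Image J_\bC$.
\end{ithm}

Thus cusps represent every element of $\Image J$ unless $4\mid n$, in which case they represent exactly its subgroup of index two. For example, every element of $\pi_3=\bZ/24$ and of $\pi_{11}=\bZ/504$ is a cusp, while the cusps in $\pi_7=\bZ/240$ are the even multiples of the Hopf map. For $n\equiv1\pmod 4$ we obtain cusps that do not bound framed manifolds, although Shimizu's $L$-function vanishes identically in odd degree. We do not know whether every cusp lies in $\Image J$; see Theorem \ref{theo:order} for a bound on the order of an arbitrary cusp.

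Zeta values only detect Adams' invariant $e\colon\pi_{2n-1}\to\bQ/\bZ$, so they cannot show that a class belongs to $\Image J$. We use a congruence in framed bordism instead. The manifold $X=X(M,V)$ is a bundle of $n$-tori over an $(n-1)$-torus. Multiplication by $p^k$ on the fibres is a covering $X\to X$ that preserves the framing. Hence $[X]$ is the image of the fundamental class of $X$ under the composite
\[
\Omega_{2n-1}(X)\longrightarrow\Omega_{2n-1}(BQ)\stackrel{t}{\longrightarrow}\pi_{2n-1},
\]
where $\Omega_*$ is framed bordism, $Q$ is a finite quotient of $M\rtimes V$ and $t$ is a transfer. We deduce that the $p$-component of $[X]$ depends $p$-adically continuously on the monodromy, up to an explicit indeterminacy (Prop.\ \ref{prop:congruence}). We then construct cusps whose monodromy is $p$-adically close to that of a Heisenberg nilmanifold. For the latter the indeterminacy vanishes when $n\ge3$, and the class can be computed by Bott periodicity (Prop.\ \ref{prop:heisenberg}). The restriction in Theorem \ref{thm1} for $4\mid n$ comes from an extra factor $2$ in the integrality of smoothed partial zeta values (Prop.\ \ref{prop:parity}).

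The construction requires units with independent $p$-adic logarithms. Our second result says that this requirement cannot be avoided.

\begin{ithm}\label{thm2}
Let $F$ be totally real of degree $n\ge2$.

\noindent (a) Let $\alpha\in\Image J_\bC\subseteq\pi_{2n-1}$, and assume that Leopoldt's conjecture holds for $F$ at the primes dividing the order of $\alpha$. Then $\alpha=[X(M,V)]$ for a cusp of $F$, and $V$ can be chosen inside any given subgroup of finite index of $\cO_F^*$.

\noindent (b) Let $n$ be even and let $p$ be a prime with $p-1\mid n$. Then Leopoldt's conjecture holds for $F$ at $p$ if and only if $F$ has a cusp with $V\subseteq1+2p\cO_F$ such that $e[X(M,V)]$ has order divisible by $p$.
\end{ithm}

Leopoldt's conjecture passes to subfields, and every totally real field lies in one of degree divisible by $2(p-1)$. So (b) reformulates the conjecture for all totally real fields. Theorem \ref{thm1} is unconditional because the conjecture is known for abelian fields \cite{brumer}.

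\begin{remark}\rm
(a) The closest earlier work is that of Deninger and Singhof \cite{ds}, who expressed the $e$-invariant of Heisenberg nilmanifolds through $\zeta(1-n)$. For $n=2$ the $e$-invariant of a cusp can be read off from its resolution; compare \cite{hirzebruch, seade}. We know of no earlier result like Theorem \ref{thm1} for $n>3$. The corresponding question for compact Lie groups has a very different answer, since their classes are all killed by $72$ \cite{ossa}.

\noindent (b) The use of fibrewise multiplication in torus bundles goes back to Sullivan \cite{sullivan}. The idea that the stable sphere attached to a lattice depends $p$-adically only on the completed lattice appears in work of Clausen \cite{clausen}.

\noindent (c) Theorem \ref{thm2}(b) may be compared with the results of Serre and Colmez \cite{serre2, colmez} relating Leopoldt's conjecture to the pole of the $p$-adic zeta function. Our proof does not use them.
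\end{remark}

\paragraph{Notation.}
We write $\pi_d$ for the $d$-th stable homotopy group of spheres, and $x_p$ for the $p$-component of an element $x$ of a torsion abelian group. The circle with its invariant framing has class $\eta\in\pi_1$, so the torus $T^k$ has class $\eta^k$. Recall that $\eta^3$ is the element of order two in $\pi_3$ and that $\pi_4=\pi_5=0$. We let $j_n\in\pi_{2n-1}$ be the image under $J_\bC$ of a generator of $\pi_{2n-1}(U)$. Then $j_1=\eta$, and $j_2$ generates $\pi_3$.

For even $n$ let $m_n$ be the denominator of $B_n/2n$. We have $\ord_p(m_n)=\ord_p(q^n-1)$, where $q$ is a primitive root modulo $p^2$ if $p$ is odd and $q=3$ if $p=2$. By $e$ we always mean the complex $e$-invariant. We use the following results of Adams and Quillen \cite{adams, quillen}. In $\pi_{2n-1}$ one has $\Image J_\bC=\Image J$ unless $4\mid n$. For even $n$ the group $\Image J$ is cyclic of order $m_n$, and $e(j_n)=\pm B_n/n$. If $4\mid n$ then $\Image J_\bC=2\Image J$ and $e$ is injective on $\Image J$. Finally, $e$ vanishes on products of two elements of positive degree.

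The $p$-adic logarithm maps the units in $1+2p\cO_F$ to elements of trace zero in $F\otimes\bQ_p$. Leopoldt's conjecture for $F$ at $p$ asserts that multiplicatively independent units have $\bQ_p$-linearly independent logarithms. The dual of a lattice $M\subset F$ under the trace form is denoted by $M^*$.

\section{Framed torus bundles and their coverings}

Let $\Omega_*(Z)$ and $\pi^*(Z)$ denote the unreduced framed bordism and stable cohomotopy of a space $Z$. A closed framed $d$-manifold $X$ has a fundamental class $c_X\in\Omega_d(X)$, and $u\mapsto u\cap c_X$ is an isomorphism $\pi^k(X)\to\Omega_{d-k}(X)$. We write $\int_Xu\in\pi_{d-k}$ for the image of $u\cap c_X$ in the bordism of a point. Thus $[X]=\int_X1$. If $X$ is connected, the {\it degree} of $u\in\pi^0(X)$ is its restriction to a point.

Let $Q$ be a finite group and $\Sigma$ a finite $Q$-set. Sending a framed manifold over $BQ$ to its covering with fibre $\Sigma$ defines a homomorphism $t_\Sigma\colon\Omega_d(BQ)\to\pi_d$. Suppose that $f\colon X'\to X$ is the covering attached to $\Sigma$ and a map $g\colon X\to BQ$, and give $X'$ the induced framing. Pulling back a Pontryagin--Thom representative of $u\in\pi^0(X)$ shows that
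\begin{equation}\label{transfer}
t_\Sigma(g_*(u\cap c_X))=\int_{X'}f^*u.
\end{equation}

By a {\it datum} of type $(n,r)$, where $n\ge1$, we mean a continuous homomorphism $\rho\colon\bR^r\to\SL_n(\bR)$ with $\rho(\bZ^r)\subseteq\SL_n(\bZ)$. Put
\[
G_\rho=\bR^n\rtimes\bR^r,\qquad\Gamma_\rho=\bZ^n\rtimes\bZ^r,\qquad X_\rho=\Gamma_\rho\backslash G_\rho.
\]
We frame $X_\rho$ by left invariant vector fields. Up to homotopy this framing depends only on an orientation of the Lie algebra, and we use the standard one. The projection $\pr\colon X_\rho\to B=\bR^r/\bZ^r$ is a bundle of framed $n$-tori, with zero section $s$.

Let $x_i\in\pi^1(B)$ be the class of the $i$-th coordinate $t_i\colon B\to S^1$. For $I\subseteq\{1,\ldots,r\}$ put $x_I=\prod_{i\in I}x_i$. By the K\"unneth formula the $x_I$ form a basis of $\pi^*(B)$ over $\pi_*$. The class $\pr^*x_I$ is dual to the submanifold $X_\rho^I$ defined by $t_i=0$ for $i\in I$. This is the framed manifold attached to the restriction of $\rho$ to the remaining coordinates. Hence for $u=\sum u_Ix_I\in\pi^0(B)$, with $u_I\in\pi_{|I|}$, we have
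\begin{equation}\label{expand}
\int_{X_\rho}\pr^*u=\deg(u)[X_\rho]+\sum_{I\ne\emptyset}\pm u_I[X_\rho^I].
\end{equation}

\begin{lemma}\label{lemma:basecover}
Given $\rho$, there are elements $\tau_I\in\pi_{n+|I|}$, with $\tau_\emptyset=\eta^n$, that have the following property. If $a_1,\ldots,a_r$ are positive integers and $\rho'(t)=\rho(a_1t_1,\ldots,a_rt_r)$, then
\[
[X_{\rho'}]=\sum_I\Big(\prod_{i\in I}a_i\Big)\tau_I\,\eta^{r-|I|}.
\]
\end{lemma}

\begin{proof}
Integrating $1$ along the fibres of $\pr$ gives a class $\sum\pm\tau_Ix_I\in\pi^{-n}(B)$, whose restriction to a point is $[T^n]=\eta^n$. The bundle $X_{\rho'}$ is the pull-back of $X_\rho$ under a covering $B\to B$ that multiplies $x_i$ by $a_i$. It remains to note that $\int_Bx_I=\pm\eta^{r-|I|}$.
\end{proof}

For a positive integer $q$, the automorphism $(x,t)\mapsto(qx,t)$ of $G_\rho$ induces a covering $f_q\colon X_\rho\to X_\rho$. It is the covering attached to the affine action of $\Gamma_\rho$ on $(\bZ/q)^n$. Its differential is a constant positive diagonal matrix in the invariant frame, so it preserves the framing up to homotopy.

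\begin{lemma}\label{lemma:contract}
Let $p$ be a prime and $X=X_\rho$. For all sufficiently large $k$ we have
\[
\Big(\int_Xf_{p^k}^*u\Big)_p=\Big(\int_X\pr^*s^*u\Big)_p\qquad\mbox{for all }u\in\pi^0(X).
\]
\end{lemma}

\begin{proof}
We have $\pi^0(X)=\pr^*\pi^0(B)\oplus\pi^0(X,s(B))$, and $f_p^*$ is the identity on the first summand. The second summand is finite, because the Atiyah--Hirzebruch spectral sequence filters it by subquotients of the groups $H^i(X,s(B);\pi_i)$ with $i\ge1$. It suffices to show that $f_p^*$ is nilpotent on $H^i(X,s(B);A)$ for every finite abelian $p$-group $A$. This group is in turn filtered by subquotients of the groups $H^{i-b}(B,H^b(T^n,A))$ with $b\ge1$, on which $f_p^*$ is multiplication by $p^b$.
\end{proof}

\section{Congruences between framed bordism classes}

In this section we fix a prime $p$ and a datum $\rho$ of type $(n,r)$. We put $d=n+r$, $\Gamma=\Gamma_\rho$ and $X=X_\rho$. Note that $X$ is a classifying space for $\Gamma$.

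\subsection{Finite quotients}
For $k\ge1$ put $a_k=p^k\cdot|\SL_n(\bZ/p^k)|$ and
\[
Q_k=(\bZ/p^k)^n\rtimes(\bZ/a_k)^r.
\]
These groups form a tower of finite quotients of $\Gamma$. The group $Q_k$, and its affine action on $(\bZ/p^k)^n$, depend only on the reduction of $\rho|_{\bZ^r}$ modulo $p^k$.

\begin{lemma}\label{lemma:good}
(a) For every finite abelian $p$-group $A$ the map $\varinjlim H^i(Q_k,A)\to H^i(X,A)$ is an isomorphism.

\noindent (b) For every $k$ there exists $j\ge k$ such that the image of the $p$-primary part of $\Omega_d(BQ_j)$ in $\Omega_d(BQ_k)$ is contained in the image of $\Omega_d(X)$.
\end{lemma}

\begin{proof}
(a) This is the usual argument for the goodness of polycyclic groups (\cite{serre1}, I.2.6). Let $C$ be a procyclic group of order divisible by $p^\infty$, with generator $g$, and let $N$ be a finite $p$-primary $C$-module. Then $H^i(C,N)=H^i(\bZ,N)$, as both sides are computed by $g-1\colon N\to N$. By induction the same holds for $C^r$ and $\bZ^r$. Applying this to $\bZ_p^n$ and to $\varprojlim(\bZ/a_k)^r$, we see that the direct limit of the Hochschild--Serre spectral sequences of the $Q_k$ agrees at the $E_2$-term with that of $\Gamma$.

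(b) Let $Z_j$ denote the pair $(BQ_j,B\Gamma)$, formed with a mapping cylinder. Its cohomology groups with coefficients in $A$ are finite, and their direct limit is zero by (a). By duality each tower $H_i(Z_j,A)$ is pro-zero, i.e.\ every term receives the zero map from some later term. The Atiyah--Hirzebruch spectral sequence for the mod $p^b$ Moore spectrum then shows that the tower $\Omega_d(Z_j;\bZ/p^b)$ is pro-zero for every $b$. The same is true of its subtower $\Omega_d(Z_j)/p^b$.

The group $\Omega_d(Z_k)$ is finitely generated, so we can choose $b$ such that $p^b\Omega_d(Z_k)$ has no $p$-torsion. For large $j$ the image of $\Omega_d(Z_j)$ lies in this subgroup. The $p$-primary part of the finite group $\Omega_d(BQ_j)$ therefore maps to zero in $\Omega_d(Z_k)$. The assertion follows from the exact sequence $\Omega_d(X)\to\Omega_d(BQ_k)\to\Omega_d(Z_k)$.
\end{proof}

\subsection{Continuity in the monodromy}

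\begin{prop}\label{prop:congruence}
There exists an integer $j=j(\rho,p)$ with the following property. If $\rho'$ is a datum of type $(n,r)$ such that $\rho'(t)\equiv\rho(t)\pmod{p^j}$ for all $t\in\bZ^r$, then
\[
[X_{\rho'}]_p-[X_\rho]_p\in\sum_{I\ne\emptyset}\pi_{|I|}\cdot[X_\rho^I].
\]
\end{prop}

\begin{proof}
Let $p^a$ annihilate the $p$-primary part of $\pi_d$. The Poincar\'e dual of $s(B)$ restricts to the orientation class of a fibre. By Lemma \ref{lemma:good}(a) there is therefore, for large $k$, a class $\omega_1\in H^n(Q_k,\bZ/p^a)$ whose pull-back to $\bZ^n$ is the orientation class. Fix such a $k\ge a$ for which Lemma \ref{lemma:contract} holds. Let $\omega_2\in H^r(Q_k,\bZ/p^a)$ be the cup product of the $r$ homomorphisms $Q_k\to\bZ/a_k\to\bZ/p^a$, and put $\omega=\omega_1\cup\omega_2$. Finally choose $j$ as in Lemma \ref{lemma:good}(b).

Let $\rho'$ be as in the statement and put $X'=X_{\rho'}$. The two data have the same groups $Q_j$ and $Q_k$. We obtain maps $g\colon X\to BQ_k$ and $g'\colon X'\to BQ_k$, and $g'$ factors through $BQ_j$. By the choice of $j$ and Poincar\'e duality there exists $u\in\pi^0(X)$ with
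\begin{equation}\label{compare}
(g'_*c_{X'})_p=g_*(u\cap c_X).
\end{equation}

We first pair the Hurewicz images of both sides with $\omega$. On both manifolds $\omega_1$ restricts to the orientation class of the fibre, and $\omega_2$ is the pull-back of the orientation class of $B$. So $\omega$ takes the same value $\pm1$ on the two fundamental classes. Hence $\deg(u)\equiv1\pmod{p^a}$.

Next we apply $t_\Sigma$ to \eqref{compare}, for $\Sigma=(\bZ/p^k)^n$. On each manifold the associated covering is $f_{p^k}$, so \eqref{transfer} gives
\[
[X']_p=\int_Xf_{p^k}^*u.
\]
By Lemma \ref{lemma:contract} this equals $(\int_X\pr^*s^*u)_p$. Since $\deg(u)[X]_p=[X]_p$, the proposition follows from \eqref{expand}.
\end{proof}

\section{Heisenberg manifolds and the $J$-homomorphism}

\subsection{Circle bundles}
The homomorphism $J_\bC$ is induced by a map from $U$ to the degree one component of $\Omega^\infty S^\infty$. Looping this map and applying Bott periodicity, we obtain a natural homomorphism
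\[
\mathcal J\colon K^0(Y)\cong[Y_+,\Omega U]\longrightarrow\pi^{-1}(Y)
\]
for finite complexes $Y$. Here a vector bundle corresponds to the loop of its automorphisms given by scalar multiplication by $w\in S^1$. A generator of $\widetilde K^0(S^{2k})$ is mapped to $\pm j_{k+1}$. The following description of the circle transfer is well known (compare \cite{bs, ls}); we recall the argument.

\begin{lemma}\label{lemma:circle}
Let $L$ be a hermitian line bundle on a closed framed manifold $Y$. Frame the circle bundle $S(L)$ by the framing of $Y$ and the generator of the circle action. Then $[S(L)]=\pm\int_Y\mathcal J(L)$.
\end{lemma}

\begin{proof}
The product of disc bundles $D(\bC)\times D(L)$ has tangent bundle $TY\oplus\bC\oplus L$, and $(w,v)\mapsto wv$ is a section of the pull-back of $L$. On the boundary this section is transverse to zero, and it vanishes on $\{w=0,|v|=1\}$ and on $\{|w|=1,v=0\}$. After a perturbation in the interior, its zero set is a framed bordism between these two manifolds.

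The first is $S(L)$, framed by means of the isomorphism $\bC\to L$, $w\mapsto wv$. This is the framing in the statement. The second is $S^1\times Y$, with the bounding framing twisted by the automorphism $w$ of $L$. Its class is $\pm\int_Y\mathcal J(L)$ by the definition of $\mathcal J$.
\end{proof}

Composition with $\eta$ commutes with the map on homotopy groups induced by $U\to\Omega^\infty S^\infty$, and $\pi_{2k}(U)=0$. Therefore
\begin{equation}\label{etakills}
\eta\,j_k=0\qquad\mbox{for }k\ge2.
\end{equation}

\subsection{The class of a Heisenberg manifold}
Let $n=r+1$ and let $e_0,\ldots,e_r$ be the standard basis of $\bZ^n$. For integers $d_1,\ldots,d_r$ we define the {\it Heisenberg datum} by
\[
\rho(t)e_0=e_0,\qquad\rho(t)e_i=e_i+d_it_ie_0\quad(1\le i\le r),
\]
and we denote the associated framed manifold by $H=H(d_1,\ldots,d_r)$.

\begin{prop}\label{prop:heisenberg}
(a) We have $[H]=\pm d_1\cdots d_r\,j_n$ if $n\ge3$, and $[H]=\pm d_1j_2+\eta^3$ if $n=2$.

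\noindent (b) If $n\ge4$ then $[H^I]=0$ for all $I\ne\emptyset$.
\end{prop}

\begin{proof}
(a) The central circle $\bR e_0/\bZ e_0$ acts freely on $H$, and the quotient $Y$ is a product of $r$ two-dimensional tori. Thus $H=S(L)$, where $L$ is the external tensor product of line bundles of degrees $d_1,\ldots,d_r$, for suitable orientations of the factors. The invariant vector fields on $H$ are the generator of the circle action and lifts of the constant fields on $Y$. So Lemma \ref{lemma:circle} applies.

Let $\beta_i\in K^0(Y)$ be the pull-back of the Bott class under the map $Y\to T^2\to S^2$ belonging to the $i$-th factor. Then
\[
L=\prod_{i=1}^r(1+d_i\beta_i)=\sum_I\Big(\prod_{i\in I}d_i\Big)\beta_I,\qquad\beta_I=\prod_{i\in I}\beta_i.
\]
The class $\beta_I$ is pulled back from a generator of $\widetilde K^0(S^{2|I|})$, along a map whose regular fibre is a torus of dimension $2(r-|I|)$ with its invariant framing. Since $\mathcal J$ is additive and natural, we get
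\[
[H]=\sum_I\pm\Big(\prod_{i\in I}d_i\Big)j_{|I|+1}\,\eta^{2(r-|I|)}.
\]
The terms with $0<|I|<r$ vanish by \eqref{etakills}. The term with $I=\emptyset$ is $\eta^{2r+1}$, which vanishes for $r\ge2$.

(b) The manifold $H^I$ is the product of $T^{|I|}$ with a Heisenberg manifold $H'$ of dimension $2(r-|I|)+1$. If $|I|<r$ then $\eta[H']=0$ by (a), \eqref{etakills} and $\eta^4=0$. If $|I|=r$ then $[H^I]=\eta^n=0$.
\end{proof}

\section{Cusps of totally real fields}

Let $F$ be totally real of degree $n\ge2$ and put $r=n-1$. Let $G$ be the semidirect product of $F\otimes\bR$ with the group of totally positive elements of norm one in $F\otimes\bR$. It acts simply transitively on the hypersurface $\prod\Image z_i=1$, so that $X(M,V)=(M\rtimes V)\backslash G$. We fix an orientation of $G$ once and for all.

A basis of $M$ and a basis $v_1,\ldots,v_r$ of $V$ determine a datum $\rho$, where $\rho(t)$ is multiplication by $\prod v_i^{t_i}$. We have $[X(M,V)]=\pm[X_\rho]$. For $\gamma\in F^*$, multiplication by $\gamma$ on $F\otimes\bR$ extends to an automorphism of $G$, which shows that
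\begin{equation}\label{sign}
[X(\gamma M,V)]=\sgn(\Norm\gamma)\,[X(M,V)].
\end{equation}

\subsection{Approximation of Heisenberg data}

\begin{lemma}\label{lemma:approx}
Let $P_1\subseteq P$ be finite sets of primes, and assume Leopoldt's conjecture for $F$ at every $p\in P_1$. Let $c\in\bZ$ and $j\ge1$, and let $E\subseteq\cO_F^*$ be a subgroup of finite index. There exist a cusp $(M,V)$ with $V\subseteq E$, and bases of $M$ and $V$, whose datum is congruent modulo $p^j$ on $\bZ^r$
\begin{itemize}
\item to the Heisenberg datum with parameters $(c,1,\ldots,1)$ for all $p\in P_1$,
\item to the trivial datum for all $p\in P-P_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose independent totally positive units $\varepsilon_1,\ldots,\varepsilon_r\in E$ that are congruent to $1$ modulo $2p$ for all $p\in P$. Let $k$ be a positive integer divisible by a large power of every $p\in P$, and put $y_i=\varepsilon_i^k-1$. In particular we may assume that $y_i\in p^j\cO_F$ for $p\in P$.

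Let $p\in P_1$. The elements $\log_p\varepsilon_i$ are linearly independent and have trace zero. Hence
\[
A_p=\bZ_p+\sum_i\bZ_p\log_p\varepsilon_i
\]
is a lattice in $F\otimes\bQ_p$. As $k$ tends to $0$ in $\bZ_p$, the element $y_i/k$ tends to $\log_p\varepsilon_i$. So we may assume that $1,y_1/k,\ldots,y_r/k$ is a basis of $A_p$. We may also assume that $kA_p\cdot A_p\subseteq p^jA_p$. The lattice $R_p$ with basis $1,y_1,\ldots,y_r$ contains $kA_p$, and therefore
\[
y_iy_l\in k^2A_p\cdot A_p\subseteq p^jkA_p\subseteq p^jR_p\qquad\mbox{for all }i,l.
\]
It follows that $\varepsilon_i^k=1+y_i$ maps $R_p$ into itself, and onto itself since its norm is $1$. Modulo $p^j$ it sends $1$ to $1+y_i$ and fixes all $y_l$. Let $e_0,\ldots,e_r$ be the dual basis of $R_p^*$. Then, modulo $p^j$, the unit $\varepsilon_i^k$ sends $e_i$ to $e_i+e_0$ and fixes the other basis vectors.

Let $M\subset F$ be the lattice whose completion is $R_p^*$ at $p\in P_1$ and $\cO_F\otimes\bZ_p$ at all other primes. It is stable under the $\varepsilon_i^k$, and these act trivially on $M/p^jM$ for $p\in P-P_1$. The map $\SL_n(\bZ)\to\prod_{p\in P_1}\SL_n(\bZ/p^j)$ is surjective. So $M$ has a basis that is congruent modulo $p^j$, for each $p\in P_1$, to $e_0,u_pe_1,e_2,\ldots,e_r$ for a suitable $u_p\in\bZ_p^*$. Choose an integer $b>0$ with $bu_p\equiv c\pmod{p^j}$ for all $p\in P_1$. The group $V$ with basis $\varepsilon_1^{kb},\varepsilon_2^k,\ldots,\varepsilon_r^k$ has the required properties.
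\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
For $n=3$ there is nothing to prove, since $\pi_5=0$.

Let $n\ge4$ and write $\alpha=c\,j_n$. Let $P$ be the set of primes dividing the order of $\pi_{2n-1}$, and let $P_1$ be the set of those dividing the order of $\alpha$. We use Prop.\ \ref{prop:congruence} for the Heisenberg datum $(c,1,\ldots,1)$ if $p\in P_1$, and for the trivial datum if $p\in P-P_1$. In both cases the indeterminacy is zero. In the first case this is Prop.\ \ref{prop:heisenberg}(b). In the second, all the manifolds $X_\rho^I$, including $X_\rho$ itself, are tori of dimension at least $4$.

Choose $j$ large enough for all $p\in P$, and let $\rho'$ be the datum of the cusp provided by Lemma \ref{lemma:approx}. Then $[X_{\rho'}]_p=[H(c,1,\ldots,1)]_p$ for $p\in P_1$, and $[X_{\rho'}]_p=0$ otherwise. By Prop.\ \ref{prop:heisenberg}(a) we get $[X(M,V)]=\pm\alpha$. The sign can be corrected by \eqref{sign}.

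Now let $n=2$. Leopoldt's conjecture is then trivial, and we apply the same argument with $c=1$ and $P_1=P=\{2,3\}$. The indeterminacy is generated by $\eta^3$, so we obtain a cusp whose class generates $\pi_3=\bZ/24$. By Lemma \ref{lemma:basecover} there is $\tau\in\pi_3$ with $[X(M,V^a)]=\eta^3+a\tau$ for all $a\ge1$. Taking $a=1$ shows that $\tau$ is a generator. Hence these classes exhaust $\pi_3$.
\end{proof}

\begin{remark}\rm
These cusps occur on Hilbert modular varieties of congruence level. Indeed, we may assume that $M\subseteq\cO_F$ and that $V=V_0^2$ for a group $V_0$ of totally positive units. Consider the subgroup of $\SL_2(\cO_F)$ generated by the principal congruence subgroup of level $N$, the translations by $M$ and the diagonal matrices with entries in $V_0$. By Chevalley's theorem \cite{chevalley} its cusp at infinity has type $(M,V)$ once $N$ is sufficiently divisible.
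\end{remark}

\subsection{Leopoldt's conjecture}

\begin{prop}\label{prop:leopoldt}
Suppose that Leopoldt's conjecture fails for $F$ at $p$, and let $(M,V)$ be a cusp with $V\subseteq1+2p\cO_F$. Then $[X(M,V)]_p$ is a sum of products of elements of positive degree.
\end{prop}

\begin{proof}
Let $v_1,\ldots,v_r$ be a basis of $V$. There is a non-trivial linear relation between the $\log_pv_i$. After scaling it and reordering the basis, it takes the form
\[
\log_pv_1+\sum_{i\ge2}c_i\log_pv_i=0,\qquad c_i\in\bZ_p.
\]
Fix a basis of $M$ and consider the datum $\rho(t)=\prod_{i\ge2}v_i^{t_i}$ of type $(n,r)$. It does not involve $t_1$, so $X_\rho$ is the product of a circle with another framed manifold. Thus $[X_\rho]\in\eta\,\pi_{2n-2}$.

Let $j=j(\rho,p)$. If the integers $c_i'$ are close enough to the $c_i$, then $w=v_1\prod_{i\ge2}v_i^{c_i'}$ acts trivially on $M/p^jM$. Here we use that $\log_p$ is a homeomorphism from $1+2p\cO_F\otimes\bZ_p$ onto its image. The datum attached to the basis $w,v_2,\ldots,v_r$ of $V$ is therefore congruent to $\rho$ modulo $p^j$, and Prop.\ \ref{prop:congruence} applies.
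\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
If the conjecture fails, Prop.\ \ref{prop:leopoldt} shows that $e[X(M,V)]$ has trivial $p$-component for all the cusps in question. If it holds, we apply part (a) to $\alpha=(j_n)_p$. The invariant $e(\alpha)$ is the $p$-component of $\pm B_n/n$, which is non-zero because $p-1\mid n$.
\end{proof}

\section{Partial zeta values and the order of a cusp}

\subsection{A divisibility property of smoothed zeta values}
Let $(M,V)$ be a cusp of $F$. Let $\phi\colon F\to\bC$ be a $V$-invariant function that is supported on a lattice and periodic under a sublattice. The series
\[
\zeta_V(\phi,s)=\sum_{\mu\in F^*/V,\ \mu\gg0}\phi(\mu)\Norm(\mu)^{-s}
\]
has a meromorphic continuation and is regular at $s=0$. We put $\zeta(M,V)=\zeta_V(1_M,0)$, which is a rational number.

For a sign character $\chi$ of $(F\otimes\bR)^*$, consider the series $\sum\phi(\mu)\chi(\mu)|\Norm\mu|^{-s}$ taken over all of $F^*/V$. By Hecke's theory its product with the gamma factor is regular at $s=0$, apart from a possible simple pole when $\chi=1$. The order of the pole of the gamma factor at $s=0$ is the number of places at which $\chi$ is trivial. As $n\ge2$, the series vanishes at $s=0$ unless $\chi=\sgn\circ\Norm$. Averaging over $\chi$ gives
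\begin{equation}\label{zetasign}
\zeta_V(\phi(\gamma^{-1}\,\cdot\,),0)=\sgn(\Norm\gamma)\,\zeta_V(\phi,0)\qquad\mbox{for all }\gamma\in F^*.
\end{equation}

We shall smooth $\zeta(M,V)$ at a principal prime of negative norm.

\begin{lemma}\label{lemma:gamma}
Let $n$ be even. There exists $\gamma\in\cO_F$ with $\gamma M\subseteq M$ such that $\ell=-\Norm\gamma$ is a prime number, $\ord_2(\ell+1)=\ord_2(m_n)$, and $V$ acts on $M/\gamma M$ through a group of odd order.
\end{lemma}

\begin{proof}
Choose a positive multiple $f$ of $8m_n$ with $f\cO_FM\subseteq M$. Let $a$ be an integer prime to $f$ that is congruent to $3$ modulo the $2$-part of $f$. Every narrow ray class contains primes of degree one. So there is $\gamma\equiv a\pmod f$ of negative norm that generates such a prime. Then $\gamma M\subseteq M$, and $\Norm\gamma\equiv a^n\pmod f$ gives
\[
\ord_2(\ell+1)=\ord_2(3^n-1)=\ord_2(m_n).
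\]
In particular $\ell\equiv3\pmod4$. Since $\ell\nmid f$, we have $M/\gamma M\cong\cO_F/\gamma$ as $V$-modules.

It remains to show that every $\varepsilon\in V$ is a square modulo $\gamma$. The Hilbert symbol $(\varepsilon,\gamma)_v$ is trivial at the real places, since $\varepsilon$ is totally positive. It is trivial at the odd places not dividing $\gamma$, since both entries are units. At the places above $2$ the element $\gamma/3$ is a square, so that
\[
\prod_{v\mid2}(\varepsilon,\gamma)_v=\prod_{v\mid2}(\varepsilon,3)_v=(\Norm\varepsilon,3)_{\bQ_2}=1.
\]
By the product formula the symbol at the prime $(\gamma)$ is trivial too.
\end{proof}

\begin{prop}\label{prop:parity}
If $n$ is even then $\frac12m_n\,\zeta(M,V)$ is $2$-integral.
\end{prop}

\begin{proof}
Let $\gamma$ and $\ell$ be as in Lemma \ref{lemma:gamma}. Passing to a subgroup of $V$ multiplies $\zeta(M,V)$ by the index. We may therefore assume that $V$ acts trivially on $M/\gamma M$. Let $\psi$ run through the non-trivial characters of $M/\gamma M$, viewed as functions on $F$ supported on $M$. We have $\sum\psi=\ell\,1_{\gamma M}-1_M$, so \eqref{zetasign} gives
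\begin{equation}\label{smooth}
-(\ell+1)\,\zeta(M,V)=\sum_\psi\zeta_V(\psi,0).
\end{equation}

Each term on the right lies in $\bZ[1/\ell,\mu_\ell]$, by the method of Shintani and Cassou-Nogu\`es \cite{shintani, cassou}; we use it in the form given by Dasgupta and Spie\ss\ (\cite{dasspi}, \S\S4.3, 5.1 and 5.4). Namely, the sum over the totally positive elements modulo $V$ can be replaced by a finite integral combination of sums over open simplicial cones whose generators $w_1,\ldots,w_h$ lie in $M-\gamma M$. At $s=0$ such a cone contributes
\[
\prod_{i=1}^h(1-\psi(w_i))^{-1}\sum_x\psi(x),
\]
where $x$ runs over the points of $M$ in the half-open parallelepiped spanned by the $w_i$. The factors $1-\psi(w_i)$ are units in $\bZ[1/\ell,\mu_\ell]$.

Since $n$ is even, \eqref{zetasign} applied to $-1$ shows that $\zeta_V(\psi^{-1},0)=\zeta_V(\psi,0)$. Since $\ell$ is odd, $\psi^{-1}\ne\psi$. The terms of \eqref{smooth} thus occur in equal pairs, and $\frac12(\ell+1)\zeta(M,V)\in\bZ[1/\ell]$.
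\end{proof}

\subsection{The order of a cusp}\label{s:order}
We recall the known relation between $e$-invariants and zeta values for even $n$. The manifold $X=X(M,V)$ bounds a neighbourhood $W$ of the exceptional divisor in a toroidal resolution of the cusp \cite{ehlers}. Let $\delta_1,\delta_2,\ldots\in H^2(W,X)$ be the classes of the components of this divisor. The framing of $X$ extends to a trivialization of the logarithmic tangent bundle of $W$. Hence the Todd number of $W$ relative to the framing is
\[
\chi_\infty=\Big\langle\prod_i\frac{\delta_i}{1-\exp(-\delta_i)},\,[W,X]\Big\rangle.
\]
By a theorem of Conner and Floyd \cite{cf}, this number is congruent to $\pm e[X]$ modulo $\bZ$. On the other hand $\chi_\infty=\pm\zeta(M^*,V)$. This is the arithmetic genus form of Hirzebruch's conjecture. It was proved for all Tsuchihashi cusps by Ishida \cite{ishida}; see \cite{ogata} for its relation to the signature form in \cite{ads, mueller}. Therefore
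\begin{equation}\label{einv}
e[X(M,V)]\equiv\pm\zeta(M^*,V)\pmod\bZ.
\end{equation}

\begin{theo}\label{theo:order}
Let $X=X(M,V)$ be the cross-section of a cusp of a totally real field of degree $n\ge2$.

\noindent (a) If $n$ is odd then $2[X]=0$.\noindent (b) If $n$ is even then $m_n[X]=0$ in $\pi_{2n-1}$ and $\frac12m_n\,e[X]=0$ in $\bQ/\bZ$.
\end{theo}

\begin{proof}
Part (a) is the case $\gamma=-1$ of \eqref{sign}.

For (b), let first $p$ be odd and let $q>0$ be a primitive root modulo $p^2$. Put $A=M/qM$ and let $\overline V$ be the image of $V$ in the automorphism group of $A$. The order of $A$ is prime to $p$, so the inclusion $\overline V\to A\rtimes\overline V$ induces an isomorphism on $p$-local framed bordism. Its inverse is induced by the projection. Consequently the coverings of $X$ attached to the affine and to the linear action of $M\rtimes V$ on $A$ have classes with the same $p$-component.

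The first covering is $f_q$, with class $[X]$. The second is a disjoint union of manifolds $X(M,V')$, where the indices $[V:V']$ add up to $q^n$. Choosing compatible bases of $V$ and $V'$ and using $\eta_p=0$, we see from Lemma \ref{lemma:basecover} that $[X(M,V')]_p=[V:V'][X]_p$. Hence $(q^n-1)[X]_p=0$, that is, $m_n[X]_p=0$.

For $p=2$ take $\gamma$ and $\ell$ as in Lemma \ref{lemma:gamma}. The covering $X(\gamma M,V)\to X$ has degree $\ell$, and its monodromy group $Q$ has odd order. Since $BQ$ has the $2$-local framed bordism of a point, we get $[X(\gamma M,V)]_2=\ell[X]_2$. By \eqref{sign} this means that $(\ell+1)[X]_2=0$. We have shown that $m_n[X]=0$.

The last assertion now only concerns the prime $2$. There it follows from \eqref{einv} and Prop.\ \ref{prop:parity}, applied to the cusp $(M^*,V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose a prime $q\equiv1\pmod{2n}$ and let $F$ be the subfield of degree $n$ of $\bQ(\mu_q)$. It is totally real, and it satisfies Leopoldt's conjecture at all primes by \cite{brumer}. By Theorem \ref{thm2}(a) every element of $\Image J_\bC$ is the class of a cusp of $F$.

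For the converse we may assume that $4\mid n$, since otherwise $\Image J=\Image J_\bC$. Then $e$ is injective on the cyclic group $\Image J$ of order $m_n$. By Theorem \ref{theo:order}(b), a cusp whose class lies in $\Image J$ has order dividing $m_n/2$. Its class therefore belongs to $2\Image J=\Image J_\bC$.
\end{proof}

\end{document}
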